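\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\lo}{\mathrm{lo}}

\begin{document}

\title[Weakly dispersive KP-II equations below $L^2$]{Weakly dispersive KP-II equations on the cylinder below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the KP-II equation with dispersion $\partial_xD_x^\alpha$, $\frac43<\alpha<2$, on $\R\times\T$, where it is quasilinear. We prove local well-posedness in $H^{s,0}$ in the whole scaling-subcritical range $s>1-\frac{3\alpha}4$, and global well-posedness for data of any size if $s>-\frac{(3\alpha-4)^2}{4(5\alpha-2)}$. Herr, Schippa and Tzvetkov obtained global well-posedness in $L^2$ for $\alpha>1.985$. The main step is to show that the bilinear Strichartz estimates persist on unit time intervals after a gauge transform which removes the low frequencies.
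\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the fractional KP-II equation
\begin{equation}\label{eq:KP}
\left\{\begin{array}{cl}
\partial_tu-\partial_xD_x^\alpha u+\partial_x^{-1}\partial_y^2u&=u\partial_xu,\quad (t,x,y)\in\R\times\R\times\T,\\
u(0)&=u_0\in H^{s,0}(\R\times\T).
\end{array}\right.
\end{equation}
Here $\T=\R/(2\pi\Z)$, the operators $D_x^\alpha$ and $\partial_x^{-1}$ have symbols $|\xi|^\alpha$ and $(i\xi)^{-1}$, and $\|f\|_{H^{s,0}}=\|\langle\xi\rangle^s\hat f\|_{L^2}$. The flow conserves the $L^2$-norm, while the energy has no sign. The scaling
\begin{equation}\label{eq:scaling}
u^\mu(t,x,y)=\mu^{-\alpha}u(\mu^{-\alpha-1}t,\mu^{-1}x,\mu^{-1-\frac\alpha2}y)
\end{equation}
singles out the exponent $s_c=1-\frac{3\alpha}4$, which is negative precisely when $\alpha>\frac43$.

\smallskip

For $\alpha=2$, global well-posedness in $L^2$ is due to Bourgain \cite{B} on $\T^2$ and $\R^2$, and to Molinet--Saut--Tzvetkov \cite{MST11} on $\R\times\T$. On $\R^2$, global solutions below $L^2$ were constructed by Tzvetkov \cite{Tz} and Isaza--Mej\'ia \cite{IM}, and for small critical data by Hadac--Herr--Koch \cite{HHK}. For local results below $L^2(\T^2)$ see \cite{HST24}. For $\frac43<\alpha<2$, Hadac \cite{H} solved the problem on $\R^2$ locally for all $s>s_c$ by Picard iteration.

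On the cylinder the solutions independent of $y$ solve the fractional KdV equation, whose flow is not smooth for $\alpha<2$ \cite{MST01}. That equation is globally well-posed in $L^2(\R)$ for $1<\alpha<2$ by Herr--Ionescu--Kenig--Koch \cite{HIKK}. See Ai--Liu \cite{AL} for negative regularity and Molinet--Zhu \cite{MZ} for unconditional uniqueness. The work closest to ours is that of Herr--Schippa--Tzvetkov \cite{HST}. Using decoupling and frequency-dependent time localization, they proved that \eqref{eq:KP} is globally well-posed in $L^2(\R\times\T)$ for $1.985<\alpha<2$.

\smallskip

We call $u$ a \emph{regular solution} if it is continuous in time with values in $H^{2,0}$, if $u,\partial_xu\in L^4_{t,x,y}$ locally in time, and if it satisfies Duhamel's formula. We say that \eqref{eq:KP} is \emph{locally well-posed} in $H^{s,0}$ if for every $r>0$ there is $T>0$ such that
\begin{itemize}
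\item each real $u_0\in H^{2,0}$ with $\|u_0\|_{H^{s,0}}\le r$ has a unique regular solution on $[-T,T]$;
\item the map $u_0\mapsto u$ extends to a continuous map from the ball of radius $r$ in $H^{s,0}$ to $C([-T,T];H^{s,0})$.
\end{itemize}
It is \emph{globally well-posed} if $T$ can be taken arbitrarily large.

\begin{theorem}\label{thm:global}
Let $\alpha\in(\frac43,2)$ and
\[
s>s_*:=-\frac{(3\alpha-4)^2}{4(5\alpha-2)}.
\]
Then \eqref{eq:KP} is globally well-posed in $H^{s,0}(\R\times\T)$.
\end{theorem}

Thus there are global solutions for large data of negative regularity whenever $L^2$ is subcritical. The local theory reaches the scaling exponent.

\begin{theorem}\label{thm:local}
Let $\alpha\in(\frac43,2)$ and $s>s_c=1-\frac{3\alpha}4$. Then \eqref{eq:KP} is locally well-posed in $H^{s,0}(\R\times\T)$. For $s<0$ one can take $T\sim(1+r)^{-(\alpha+1)/(s-s_c)}$.
\end{theorem}

The rough solutions satisfy \eqref{eq:KP} in the sense of distributions on each dyadic range of $\xi$, with $u^2$ defined by the convergent series of Lemma \ref{lem:product}. Theorem \ref{thm:global} falls short of the natural goal, which is global well-posedness for all $s>s_c$. We do not decide whether the solutions are global for $s_c<s\le s_*$, and we make no claim for $s\le s_c$.

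\smallskip

Near $s_c$ we cannot afford the loss caused by summing over short time intervals, so we work on unit intervals. As in Ionescu--Kenig \cite{IK} and \cite{HIKK}, we split off the contribution $a$ of the low frequencies of the data and treat $a\partial_x$ as part of the linear operator. The lowest frequencies of the $y$-average of $a$ create a large phase. We remove it by a gauge transform in the spirit of Tao \cite{Tao}, frozen on frequency blocks as in \cite{HIKK}. The rest of $a$ is removed by a finite normal form expansion; compare \cite{AL} in one dimension.

The main point is that the gauged waves obey the same bilinear $L^2$-estimates as free waves, up to an arbitrarily small loss. Roughly speaking, at frequency $N$ the gauge spreads the time frequency by $N^{2-\alpha}$, while consecutive transverse modes are $N^{\alpha/2}$ apart in time frequency. The first number is the smaller one exactly when $\alpha>\frac43$.

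The nonlinear estimates use the resonance relation of \cite{B} and a modulation weight related to those in \cite{B,H}. Theorem \ref{thm:global} then follows by the $I$-method of Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}. In place of correction terms we bound high modulations through the equation, an idea of Molinet--Vento \cite{MV}.

\medskip

\emph{Outline of the paper.} Section \ref{sec:not} fixes notation. Section \ref{sec:bil} contains the bilinear estimates for free and gauged waves. In Section \ref{sec:lin} we solve the linear equation with coefficient $a$, and in Section \ref{sec:nl} we estimate the nonlinearity. Theorems \ref{thm:local} and \ref{thm:global} are proved in Sections \ref{sec:lwp} and \ref{sec:gwp}.

\medskip

\textbf{Basic notation:}
\begin{itemize}
\item We fix $\alpha\in(\frac43,2)$ and put $\gamma=\frac{3\alpha}4-1\in(0,\frac12)$. From now on $s\in(-\gamma,0)$, and higher regularities are called $s'$.
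\item We set $\delta=\min(s+\gamma,\frac1{10})$ and take $0<\eps\le\delta/100$.
\item $N,K,R\in2^\Z$ and $L\in 2^{\mathbb N_0}$ are dyadic. $N_0$ is a large dyadic constant depending on $\alpha$ and $\eps$.
\item A \emph{superposition of mass $B$} of functions from a given class is an integral of such functions against a measure of total variation at most $B$.
\end{itemize}

\section{Notations and function spaces}\label{sec:not}

\subsection{Fourier transform and dyadic decompositions}
Because of \eqref{eq:scaling} we work on $\R\times\lambda\T$ with $\lambda\ge1$. \emph{All constants are independent of $\lambda$.} We write $z=(x,y)$, $\zeta=(\xi,\eta)$ and $f=\int e^{iz\cdot\zeta}\hat f(\zeta)d\zeta$, where $d\zeta$ is the product of $d\xi$ and $\lambda^{-1}$ times the counting measure on $\lambda^{-1}\Z$. Let
\[
\omega(\zeta)=\xi|\xi|^\alpha-\eta^2/\xi,\qquad S(t)=e^{it\omega(\nabla/i)},\qquad \cL=\partial_t-i\omega(\nabla/i),
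\]
so that the equation reads $\cL u=\frac12\partial_x(u^2)$.

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix also a Schwartz function $\psi$ with $|\psi|\ge1$ on $[-4,4]$ such that $\hat\psi\ge0$ is supported in $[-1,1]$.

Let $P_{<N}$ have symbol $\chi(2\xi/N)$, and put $P_N=P_{<2N}-P_{<N}$ and $\tilde P_N=P_{N/2}+P_N+P_{2N}$. For $L\ge2$ let $Q_{<L}$ have symbol $\chi(2(\tau-\omega(\zeta))/L)$. Put $Q_{<1}=0$, $Q_L=Q_{<2L}-Q_{<L}$, $Q_{\ge L}=1-Q_{<L}$, and
\[
\|u\|_X=\sum_{L\ge1}L^{\frac12}\|Q_Lu\|_{L^2}.
\]
This norm depends only on $|\hat u|$. Every $u\in X$ is a superposition of mass $O(\|u\|_X)$ of functions $e^{it\tau}S(t)f$ with $\|f\|_{L^2}\le1$ and the same spatial frequencies as $u$.

\subsection{The resonance function}
Let $\theta(\zeta)=\eta/\xi$ and $c(\zeta)=\partial_\xi\omega=(\alpha+1)|\xi|^\alpha+\theta^2$. We abbreviate $\theta_i=\theta(\zeta_i)$ and $c_i=c(\zeta_i)$. Then
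\begin{align}
\xi\partial_\xi^2\omega&=\alpha(\alpha+1)|\xi|^\alpha-2\theta^2=\alpha c-(\alpha+2)\theta^2,\label{eq:second}\\
\xi^3\partial_\xi^4\omega&=-(\alpha+1)\alpha(\alpha-1)(2-\alpha)|\xi|^\alpha-24\theta^2.\label{eq:fourth}
\end{align}
The resonance function $\Omega(\zeta_1,\zeta_2)=\omega(\zeta_1+\zeta_2)-\omega(\zeta_1)-\omega(\zeta_2)$ equals
\begin{equation}\label{eq:Omega}
\big(\xi|\xi|^\alpha-\xi_1|\xi_1|^\alpha-\xi_2|\xi_2|^\alpha\big)+\frac{\xi_1\xi_2}{\xi}(\theta_1-\theta_2)^2,\qquad\xi=\xi_1+\xi_2.
\end{equation}
Both terms have the sign of $\xi\xi_1\xi_2$. Hence $|\Omega|\gtrsim N^\alpha K$ if the largest and smallest of $|\xi|,|\xi_1|,|\xi_2|$ are comparable to $N$ and $K$. Moreover,
\begin{equation}\label{eq:OmegaHL}
|\Omega(\zeta_1,\zeta_2)|\sim|\xi_2|\big(|\xi_1|^\alpha+(\theta_1-\theta_2)^2\big)\quad\text{if }|\xi_2|\ll|\xi_1|.
\end{equation}

\subsection{Definable sets}\label{ss:def}
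The sets whose measure we estimate are obtained from finitely many inequalities involving algebraic operations, $\alpha$-th powers and real parameters, and by taking projections. They form families definable in the real field with exponentiation, which is o-minimal by Wilkie's theorem \cite{W}. We use the following consequences \cite[Chapters 3, 6, 7]{vdD}, in which the bounds are uniform in the parameters.
\begin{itemize}
\item A definable subset of $\R$ is a union of $O(1)$ intervals and points.
\item After deleting $O(1)$ points, the domain of a definable function of one variable consists of $O(1)$ intervals on which the function is $C^1$ and monotone.
\item A definable set $\cE\subset\R^2$ has a definable section $\eta\mapsto(\xi(\eta),\eta)\in\cE$ over its projection $\pi\cE$ to the $\eta$-axis.
\end{itemize}
In particular, if $|h^{(n)}|\ge B$ on a definable set $E\subset\R$, the sublevel set estimate gives
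\begin{equation}\label{eq:sub}
|\{\xi\in E:|h(\xi)-\tau|\le L\}|\lesssim(L/B)^{1/n}.
\end{equation}
The length of the slice $\cE_\eta=\{\xi:(\xi,\eta)\in\cE\}$ is a definable function of $\eta$. Comparing sum and integral, we get
\begin{equation}\label{eq:Dav}
\int 1_\cE\,d\zeta\lesssim\operatorname{area}(\cE)+\sup_\eta|\cE_\eta|.
\end{equation}
This is Davenport's principle \cite{D}. For related estimates on waveguides see \cite{TT,DWWZ}.

\section{Bilinear Strichartz estimates}\label{sec:bil}

\subsection{Free waves}
For fixed $\zeta$ we write $\zeta_1=\zeta-\zeta_2$ and $h(\zeta_2)=\omega(\zeta_1)+\omega(\zeta_2)$. Let $h'$ be the derivative in $\xi_2$ at fixed $\eta_2$, and $\dot h$ the derivative in $\xi_2$ at fixed $\theta_2$. Then
\[
h'=c_2-c_1,\quad\partial_{\eta_2}h=2(\theta_1-\theta_2),\quad
\dot h=(\alpha+1)(|\xi_2|^\alpha-|\xi_1|^\alpha)-(\theta_1-\theta_2)^2.
\]
Since $\dot h=h'+\theta_2\partial_{\eta_2}h$ and $d\eta_2=\theta_2d\xi_2+\xi_2d\theta_2$, we have
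\begin{equation}\label{eq:forms}
\dot h\,d\eta_2=\theta_2\,dh+h'\xi_2\,d\theta_2,\qquad 2(\theta_1-\theta_2)\,d\eta_2=dh-h'\,d\xi_2.
\end{equation}

We call $(\zeta_1,\zeta_2)$ \emph{separated} if $|\xi_1|\sim N_1\ge1$ and either
\begin{itemize}
\item $|\xi_2|\lesssim N_2\ll N_1$, or
\item $|\xi_2|\sim N_2=N_1$, $\xi_1\xi_2>0$ and $|\theta_1-\theta_2|\gg N_1^{\alpha/2}$.
\end{itemize}
For such pairs $|\dot h|\sim\Lambda:=N_1^\alpha+(\theta_1-\theta_2)^2$ and $|\theta_1-\theta_2|\sim|\theta(\zeta)-\theta_2|$. With $H=\max(c_1,c_2)\gtrsim\Lambda$ we also have
\begin{equation}\label{eq:dich}
|h'|\ge H/2\qquad\text{or}\qquad|h''|\gtrsim|\partial_\xi^2\omega(\zeta_2)|\gtrsim H/N_2.
\end{equation}
Indeed, if $|h'|<H/2$, then $c_1\sim c_2\gg N_2^\alpha$, and \eqref{eq:second} gives the last inequality. The term $\partial_\xi^2\omega(\zeta_1)$ of $h''$ is $O(H/N_1)$ in the first configuration, and has the sign of $\partial_\xi^2\omega(\zeta_2)$ in the second.

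Fix $\eta_2$ and consider separated pairs with $\Lambda\ge\Lambda_0$ and $|h-\tau|\le L$. By \eqref{eq:sub} and \eqref{eq:dich}, the corresponding $\xi_2$ form a set of length
\begin{equation}\label{eq:slice}
\lesssim\min(N_2,L/\Lambda_0)+(LN_2/\Lambda_0)^{\frac12}\lesssim(LN_2/\Lambda_0)^{\frac12}.
\end{equation}

For a set $\Sigma$ of pairs, let $\mathcal M(\Sigma)$ be the supremum over $(\tau,\zeta)$ of the $d\zeta_2$-measure of $\{(\zeta_1,\zeta_2)\in\Sigma,\ |h-\tau|\le1\}$. By the Cauchy--Schwarz inequality, a bilinear multiplier with symbol bounded by $1_\Sigma$ maps $X\times X$ to $L^2$ with norm $O(\mathcal M(\Sigma)^{1/2})$.

\begin{lemma}\label{lem:free}
If $\Sigma$ consists of separated pairs with $|\theta_1-\theta_2|\ge D\ge0$, then
\[
\mathcal M(\Sigma)\lesssim(N_2+N_2^{1/2})\big/(N_1^{\alpha/2}+D).
\]
Moreover, $\|u\|_{L^4}\lesssim\|u\|_X$ if $u$ has frequencies $|\xi|\lesssim1$.
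\end{lemma}

\begin{proof}
Use \eqref{eq:Dav}. The slices are bounded by \eqref{eq:slice}. In the coordinates $(\xi_2,\theta_2)$ the area is $\lesssim N_2\int(N_1^\alpha+D^2+(\theta_2-\theta(\zeta))^2)^{-1}d\theta_2$. This proves the first claim. If $\xi_1,\xi_2$ have the same sign and size $N\lesssim1$, then $|\partial_{\eta_2}^2h|\gtrsim1$, so $\mathcal M\lesssim N$. Thus $\|P_Nu\|_{L^4}\lesssim N^{1/4}\|u\|_X$, which is summable.
\end{proof}

\subsection{Gauged waves}
Let $N\ge N_0$ and $\rho=N^{\frac\alpha2-1-\eps}$. Fix a sign. For $j\in\Z$ define the \emph{sector} $\Gamma_j$ and two numbers by
\[
\Gamma_j=\{\tfrac N{32}\le\pm\xi\le32N,\ j\le N^{-\frac\alpha2}\theta<j+1\},\quad H_j=N^\alpha(1+j^2),\quad\kappa_j=N^{2+3\eps}H_j^{-2}.
\]
Divide $\Gamma_j$ into \emph{blocks} $\nu$, which are rectangles in the coordinates $(\xi,\theta)$ with sides comparable to $\rho N$ and $\min(\rho H_j^{1/2},N^{\alpha/2})$. Both sides are $\gg1$. A star denotes the $1$-neighbourhood in these coordinates.

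A segment of length $\rho N$ on a line $\eta=\text{const}$ meets $O(1)$ of the sets $\nu^*$, $\nu\subset\Gamma_j$. On $\Gamma_j^*$ we have $c\sim H_j$, and since $\alpha>\frac43$,
\begin{equation}\label{eq:kappa}
H_j\kappa_j\le N^{2-\alpha+3\eps},\qquad H_j^{3/2}\kappa_j\le N^\alpha,\qquad H_j^{1/2}\kappa_j\le1.
\end{equation}
Moving $\xi$ by $\kappa_j$ at fixed $\eta$ changes $\omega$ by $O(H_j\kappa_j)$, and it changes $c$ and $\theta$ by $\ll1$.

\begin{definition}\label{def:wave}
A \emph{wave at frequency $N\ge N_0$} is a function $V=\sum_jV_j$ with
\[
V_j=e^{i(t\tau^j+z\cdot\zeta^j)}\sum_{\nu\subset\Gamma_j}g_\nu(x)S(t)f_\nu.
\]
Here $\operatorname{supp}\hat f_\nu\subset\nu^*$, $\sum_j\sum_\nu\|f_\nu\|_{L^2}^2\le1$, $|g_\nu|\le1$ and $\operatorname{supp}\hat g_\nu\subset[-\kappa_j,\kappa_j]$. For all $\zeta\in\Gamma_j^*$ the shifts satisfy
\[
|\xi^j|+|\theta(\zeta+\zeta^j)-\theta(\zeta)|\le C_0,\qquad|\omega(\zeta+\zeta^j)-\omega(\zeta)-\tau^j|\le C_0N^6,
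\]
with a large constant $C_0=C_0(\eps)$. A \emph{wave at frequency $N<N_0$} is a function $S(t)f$ with $\|f\|_{L^2}\le1$ and frequencies $|\xi|\le32N$.
\end{definition}

The class of waves is invariant under translations in $t$ and $x$.

\begin{proposition}\label{prop:bil}
Let $V,V'$ be waves at frequencies $N_1\ge N_2\ge N_1^{-\alpha}$. Then
\[
\|VV'\|_{L^2(|t|\le4)}\lesssim N_1^{-\frac\alpha4+\eps}(N_2^{\frac12}+N_2^{\frac14}).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:free} and H\"older's inequality we may assume that $N_1\ge N_0$, and that either $N_2\ll N_1$ or $V=V'$. Primes refer to $V'$. Let $\Theta=N_2^{\alpha/2}$ if $N_2\ge N_0$. If $N_2<N_0$, put $\Theta=N_1^{\alpha/2}$ and split $V'$ into the sectors $k\le\theta/\Theta<k+1$. Each of these counts as one block, with $g'=1$, $\kappa_k'=0$ and no enlargement. In both cases $N_2^{1/2}\Theta\ge1$. Put $b_j^2=\sum_{\nu\subset\Gamma_j}\|f_\nu\|_{L^2}^2$.

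\smallskip
\emph{Step 1: A counting principle.} Fix $j,k$. When estimating $V_jV_k'$ we may drop the two exponential factors. For a definable $\Sigma\subset\Gamma_j^*\times\Gamma_k'^*$ let
\[
\Pi_\Sigma=\psi(t)\sum_{\nu,\nu'}g_\nu g'_{\nu'}\int_\Sigma e^{iz\cdot(\zeta_1+\zeta_2)+it(\omega(\zeta_1)+\omega(\zeta_2))}\hat f_\nu(\zeta_1)\hat f'_{\nu'}(\zeta_2)\,d\zeta_1d\zeta_2.
\]
Suppose that one of the following holds throughout $\Sigma$:
\begin{equation}\label{eq:alt}
|c_1-c_2|\sim\Delta,\qquad\text{or}\qquad|c_1-c_2|\le\Delta\ \text{ and }\ \max_i|\partial_\xi^2\omega(\zeta_i)|\gtrsim\Delta^2.
\end{equation}
Consider the term with fixed $(\eta_1,\eta_2,\nu,\nu')$, without the factors $\lambda^{-1}$. Its $L^2_{t,x}$-norm is
\[
\lesssim\Delta^{-\frac12}\|\hat f_\nu(\cdot,\eta_1)\|_{L^2}\|\hat f'_{\nu'}(\cdot,\eta_2)\|_{L^2}.
\]
To see this, discard $g_\nu g'_{\nu'}$. In the first case use Cauchy--Schwarz and \eqref{eq:sub} with $n=1$. In the second case replace $\hat f_\nu,\hat f'_{\nu'}$ by their moduli and cover $\Sigma$ by two product sets, on each of which one factor has $|\partial_\xi^2\omega|\gtrsim\Delta^2$. By van der Corput's lemma the kernel for that factor is $O(\Delta^{-1}|t|^{-1/2})$. So $TT^*$ bounds its product with $\psi$ in $L^2_tL^\infty_x$ with constant $\Delta^{-1/2}$. The other factor is estimated in $L_t^\infty L_x^2$.

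Let $\tilde\Sigma$ arise from the closure of $\Sigma$ by moving $\xi_1$ by at most $\kappa_j$ and $\xi_2$ by at most $\kappa_k'$. Put $L_0=1+H_j\kappa_j+H_k'\kappa_k'\lesssim N_1^{2-\alpha+3\eps}$ and
\[
\cE=\cE(\tau,\zeta)=\{\zeta_2\in\R^2:(\zeta-\zeta_2,\zeta_2)\in\tilde\Sigma,\ |h(\zeta_2)-\tau|\le CL_0\}.
\]
A term has $(\tau,\zeta)$ in its Fourier support only if $\eta_2\in\pi\cE$. This leaves $O(\lambda(1+|\pi\cE|))$ values of $\eta_2$. Suppose that the slices $\cE_{\eta_2}$ have length $O(1+N_2^{\alpha/2-\eps})$. Then each $\eta_2$ admits only $O(1)$ pairs $(\nu,\nu')$, and Plancherel's theorem gives
\begin{equation}\label{eq:count}
\|\Pi_\Sigma\|_{L^2}^2\lesssim\Delta^{-1}\big(1+\sup_{\tau,\zeta}|\pi\cE|\big)\,b_j^2\,b_k'^2.
\end{equation}
We shall bound $|\pi\cE|$ by integrating \eqref{eq:forms} along a section of $\cE$. By Section \ref{ss:def} the section splits into $O(1)$ arcs on which $h$, $\theta_2$ and $\xi_2$ are $C^1$ and monotone. So the total variation of each of these functions is controlled by the measure of its range.

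\smallskip
\emph{Step 2: Separated sectors.} Let $N_2\ll N_1$, or let $V=V'$ and $|j-k|\gg1$. Up to constant factors, $\Lambda$ and $H$ now depend only on $(j,k)$; we take $\Lambda=N_1^\alpha+(jN_1^{\alpha/2}-k\Theta)^2$. Assume that $\Lambda\le N_1^{100}$.

Let $\Delta_0$ be a small multiple of $(H/N_2)^{1/2}$, so that $1\lesssim\Delta_0\ll H$. Decompose into the set $|c_1-c_2|\le\Delta_0$ and the sets $|c_1-c_2|\sim\Delta=2^n\Delta_0$. Each satisfies \eqref{eq:alt}, the first one by \eqref{eq:dich}. There are $O(\log N_1)$ of them, since $|c_1-c_2|\lesssim(\Lambda H)^{1/2}$. By \eqref{eq:slice} the slices of $\cE$ have length $O(N_2^{1/2})$. On $\cE$ we have $|h'|\lesssim\Delta$, so the first identity in \eqref{eq:forms} yields
\[
|\pi\cE|\lesssim\big(L_0\sup|\theta_2|+\Delta N_2\Theta\big)/\Lambda\lesssim1+\Delta N_2\Theta/\Lambda.
\]
For the last step treat the three summands of $L_0$ separately. For the first use $|\theta_2|\lesssim H^{1/2}\lesssim\Delta N_2^{1/2}\le\Delta N_2\Theta$. For the others use \eqref{eq:kappa} together with $|\theta_2|/\Lambda\lesssim H_j^{1/2}N_1^{-\alpha}$ and, if $N_2\ge N_0$, $|\theta_2|/\Lambda\lesssim H_k'^{1/2}N_2^{-\alpha}$.

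We have $c_2^{1/2}=|k|\Theta+O(\Theta)$. Hence only those $\zeta_1$ with $H^{1/2}d_k(\zeta_1)\lesssim\Delta$ contribute to a given $\Delta$, where
\[
d_k(\zeta)=N_2^{-1/2}+\max\big(0,\big|c(\zeta)^{1/2}-|k|\Theta\big|-C\Theta\big).
\]
Restrict $\hat f_\nu$ accordingly, apply \eqref{eq:count}, and sum over $\Delta$. As $H\gtrsim\Lambda$, we obtain
\begin{equation}\label{eq:pair}
\|\psi V_jV_k'\|_{L^2}^2\lesssim(\log N_1)^2\,\frac{b_k'^2}{\Lambda^{1/2}}\sum_{\nu\subset\Gamma_j}\int\Big(\frac{N_2\Theta}{\Lambda^{1/2}}+\frac1{d_k(\zeta)}\Big)|\hat f_\nu(\zeta)|^2d\zeta.
\end{equation}

\smallskip
\emph{Step 3: Summation over separated sectors.} In the range $\Lambda\le N_1^{100}$,
\[
\sum_j\Lambda^{-\frac12}\lesssim N_1^{-\frac\alpha2}\log N_1,\qquad\sum_k\Big(\frac{N_2\Theta}{\Lambda^{1/2}}+\frac1{d_k(\zeta)}\Big)\lesssim(N_2+N_2^{\frac12})\log N_1.
\]
So \eqref{eq:pair} and Cauchy--Schwarz in $(j,k)$ give the desired bound for $\sum_{j,k}\|\psi V_jV_k'\|_{L^2}$ in this range.

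The function $\psi V_j$ has $L^2$-norm $O(b_j)$ and modulation $O(N_1^6)$, and its $\theta$-support is within $O(1)$ of that of $\Gamma_j$. Thus the function with Fourier transform $\sum_j|\widehat{\psi V_j}|$ has $X$-norm $O(N_1^3)$, and likewise for $V'$. By Lemma \ref{lem:free} with $D\sim N_1^{50}$, the pairs with $\Lambda>N_1^{100}$ together contribute $O(N_1^{-10})$. This finishes the case $N_2\ll N_1$.

\smallskip
\emph{Step 4: A single sector.} There remain the pairs $|j-k|\lesssim1$ with $V=V'$ and $N_1=N_2=N$. By H\"older's inequality it suffices to prove
\[
\|\psi V_j^2\|_{L^2}^2\lesssim N^{1-\frac\alpha2}(\log N)^Cb_j^4.
\]
By \eqref{eq:fourth} and \eqref{eq:sub}, the slices of $\cE$ have length $\lesssim(L_0N^{3-\alpha})^{1/4}\lesssim\rho N$, so \eqref{eq:count} is available. By \eqref{eq:Omega} and \eqref{eq:sub} with $n=2$, we also have:
\begin{equation}\label{eq:range}
\begin{gathered}
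\text{if }|\theta_1-\theta_2|\lesssim D\text{ and }|h-\tau|\lesssim ND^2,\\
\text{then $\xi_2$ lies in $O(1)$ intervals of length }O(DN^{1-\frac\alpha2}).
\end{gathered}
\end{equation}

Consider $\Sigma_D=\{|\theta_1-\theta_2|\sim D\}$ with $1\le D\lesssim N^{\alpha/2}$, and put $\Delta_0^2=DH_jN^{-1-\alpha/2}$. We claim that the part $|c_1-c_2|\le\Delta_0$ of $\Sigma_D$ satisfies \eqref{eq:alt}. Otherwise $|\xi_i\partial_\xi^2\omega(\zeta_i)|\ll DH_jN^{-\alpha/2}$ for $i=1,2$ at some point. By \eqref{eq:second}, $|\theta_i|\sim N^{\alpha/2}$ and $H_j\sim N^\alpha$. The $\theta_i$ belong to one sector, so they have the same sign and $|\theta_1^2-\theta_2^2|\sim DN^{\alpha/2}\gg\Delta_0$. This contradicts the difference of the two identities \eqref{eq:second}.

Decompose into $O(\log N)$ values of $\Delta\ge\Delta_0$ as before. Let $D_0=\rho N^{\alpha/2}$, and suppose first that $D\ge D_0$. Then $ND^2\gtrsim L_0$ and $\Delta_0\ge N^{\gamma-\eps/2}\ge1$. By \eqref{eq:range} and the second identity in \eqref{eq:forms}, $|\pi\cE|\lesssim L_0/D+\Delta N^{1-\alpha/2}$. The constant in \eqref{eq:count} is therefore
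\begin{equation}\label{eq:const}
\lesssim N^{1-\frac\alpha2}+(1+L_0/D)/\Delta_0.
\end{equation}
This is $O(N^{1-\alpha/2})$, because $L_0/(D\Delta_0)\lesssim N^{1-\frac\alpha2-3\gamma+5\eps}$.

On the remaining set $|\theta_1-\theta_2|\le D_0$ we have $\theta_i=\theta(\zeta)+O(D_0)$. Together with \eqref{eq:range}, this shows that each $(\tau,\zeta)$ lies in the Fourier support of only $O(1)$ of the terms $(\nu,\nu')$. We may thus treat these terms one at a time and discard $g_\nu g_{\nu'}$. We are left with free waves, for which $\tilde\Sigma=\bar\Sigma$ and $L_0=1$.

For $1\le D\le D_0$ the bound \eqref{eq:const} still holds, and it suffices because $\Delta_0^2\ge N^{\alpha/2-1}$. For $N^{-1/2}\le D\le1$ and fixed $\xi_2$, the condition $|h-\tau|\le1$ confines $\eta_2$ to a set of measure $O(1/D)$. So $\mathcal M(\Sigma_D)\lesssim N^{1-\alpha/2}$ by \eqref{eq:range}. The same bound holds for the set $|\theta_1-\theta_2|\le N^{-1/2}$, on which $|\eta_2-\theta(\zeta)\xi_2|\lesssim N^{1/2}$. Summing over $D$ completes the proof.
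\end{proof}

To apply modulation cutoffs to waves we use $\mathcal S_ru(t)=S(r)u(t-r)$. This is the multiplier with symbol $e^{-ir(\tau-\omega(\zeta))}$.

\begin{lemma}\label{lem:shift}
If $V$ is a wave at frequency $N\ge N_0$ and $|r|\le N^{\alpha-2-3\eps}$, then $\mathcal S_rV$ is a superposition of mass $O(1)$ of such waves.
\end{lemma}

\begin{proof}
Let $\zeta$ and $\xi_0$ be the frequencies of $f_\nu$ and $g_\nu$. Then $\mathcal S_r$ inserts the factor
\[
\exp\big(ir[\omega(\zeta+\zeta^j+(\xi_0,0))-\omega(\zeta)-\tau^j]\big).
\]
As $|r|H_j\kappa_j\le1$, it extends to a bounded holomorphic function of $\xi_0$ on $|\xi_0|\le2\kappa_j$. So it equals $\sum_nm_{n,j}(\zeta)(\xi_0/\kappa_j)^n$ with $|m_{n,j}|\lesssim2^{-n}$. Absorb $m_{n,j}$ into $\hat f_\nu$, and note that $|\kappa_j^{-n}\partial_x^ng_\nu|\le1$ by Bernstein's inequality.
\end{proof}

\section{The linear equation with a low-frequency coefficient}\label{sec:lin}

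Let $a=S(t)a_0$, where $a_0$ is real, has frequencies $|\xi|\le1$, and satisfies $\|a_0\|_{L^2}\le1$. For a symbol $p$ put
\[
T[p]f=\iint e^{iz\cdot(\zeta+\zeta_0)}p(\zeta,\zeta_0)\hat a(t,\zeta_0)\hat f(\zeta)\,d\zeta_0d\zeta.
\]
For $N\ge N_0$ let $q(\xi)=\xi(\chi(\xi/8N)-\chi(16\xi/N))$. We define $A_N=T[p_N]$, where
\[
p_N(\zeta,\zeta_0)=iq(\xi+\xi_0/2)\,\chi\big(\theta(\zeta+\zeta_0)-\theta(\zeta)\big)\,1_{N^{-4}\le|\xi_0|\le1}.
\]
This is a truncation of $a\partial_x+\frac12a_x$. We have
\begin{equation}\label{eq:dtheta}
\theta(\zeta+\zeta_0)-\theta(\zeta)=\frac{\eta_0-\theta\xi_0}{\xi+\xi_0}.
\end{equation}
Hence $p_N$ is Lipschitz in $(\xi,\theta)$ with constant $O(1)$. For a fixed output frequency, $\zeta_0$ ranges over a set of measure $O(N)$, so
\begin{equation}\label{eq:Abound}
\|A_N(t)\|_{L^2\to L^2}\lesssim N^{\frac32}\|a_0\|_{L^2}.
\end{equation}
The operator $A_N$ is skew-adjoint and commutes with complex conjugation. It preserves the space $L^2_N$ of functions with frequencies $N/32\le|\xi|\le32N$. Thus $\cL w=A_Nw$ has a unitary propagator $U_N(t,t')$ on $L^2_N$. Put $M_N=\max(1,N)^{1-\frac\alpha4}$.

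\subsection{The gauge transform}

\begin{proposition}\label{prop:gauge}
Let $N\ge N_0$ and $f\in L^2_N$ with $\|f\|_{L^2}\le1$. On $[-4,4]$, the function $U_N(t,0)f$ is a superposition of mass $O(1)$ of functions $1_J(t)V$, with $J$ an interval and $V$ a wave at frequency $N$. Moreover, $\|A_NU_N(t,0)f\|_{L^2(|t|\le4)}\lesssim M_N$.
\end{proposition}

\begin{proof}
All space-time norms are taken over $|t|\le4$. For $|t_0|\le4$ we construct $W$, linear in $f$, which is a superposition of waves of mass $O(1)$ and satisfies
\begin{equation}\label{eq:param}
\|W(t_0)-f\|_{L^2}+\|(\cL-A_N)W\|_{L^2}\lesssim N^{-\eps},\qquad\|A_NW\|_{L^2}\lesssim M_N.
\end{equation}
For large $N_0$, both claims then follow by iterating the identity
\[
U_N(t,t_0)f=W(t)+U_N(t,t_0)(f-W(t_0))-\int_{t_0}^tU_N(t,t')(\cL-A_N)W(t')\,dt'.
\]
We may assume that $\xi$ has one sign on the support of $\hat f$. Split $f=\sum f_\nu$ into blocks. Fix $\nu\subset\Gamma_j$ and put $\kappa=N^{-\eps}\kappa_j$. Write $p_N=p^\flat+p^\sharp$ and $A_N=A^\flat+A^\sharp$, where $p^\flat$ is the restriction of $p_N$ to $\{\eta_0=0,\ |\xi_0|\le\kappa\}$.

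\smallskip
\emph{Step 1: The phase.} Let $b(x)$ be the part of $a_0$ with $\eta_0=0$ and $N^{-4}\le|\xi_0|\le\kappa$. Then $\|b\|_{L^2(\R)}\lesssim1$. Let $\sigma$ be the value of $q/c$ at the centre of $\nu$, so that $|\sigma|\lesssim N/H_j\le\kappa^{1/2}$. Put
\[
\tilde g=\exp(-i\sigma\partial_x^{-1}b),\qquad g=g_\nu=\chi(2D_x/\kappa_j)\tilde g.
\]
Bernstein's inequality gives $|\sigma\partial_x^nb|\lesssim\kappa^{n+1}$, whence $|\partial_x^n\tilde g|\lesssim_n\kappa^n$. Since $\kappa_j=N^\eps\kappa$, it follows that
\begin{equation}\label{eq:g}
|g|=1+O(N^{-10}),\qquad g'=-i\sigma bg+O(\kappa_jN^{-10}),\qquad\|\widehat{g'}\|_{L^1}\lesssim\kappa_j.
\end{equation}
The last bound uses $\|g'\|_{L^2}\lesssim|\sigma|$. Note that $\hat g$ is a finite measure.

\smallskip
\emph{Step 2: The normal form.} Let $\beta=ip^\sharp/\Omega$. By \eqref{eq:OmegaHL}, for $\zeta\in\Gamma_j^*$,
\[
|\beta(\zeta,\zeta_0)|\le\beta_j(\zeta_0):=\frac{CN\,1_{Z_j}(\zeta_0)}{|\xi_0|\,(N^\alpha+(\theta_0-jN^{\alpha/2})^2)}.
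\]
Here $Z_j$ is the set $\{N^{-4}\le|\xi_0|\le1,\ |\eta_0-jN^{\alpha/2}\xi_0|\le CN\}$ with $\{\eta_0=0,\ |\xi_0|\le\kappa\}$ removed.

The line $\eta_0=0$ contributes $O(N^2H_j^{-2}\kappa^{-1})=O(N^{-2\eps})$ to $\int\beta_j^2d\zeta_0$. On the other lines we substitute $\xi_0^{-2}d\xi_0=|\eta_0|^{-1}d\theta_0$. For fixed $\theta_0$, the sum of $(\lambda|\eta_0|)^{-1}$ over $N^{-4}|\theta_0|\le|\eta_0|\le|\theta_0|$ is $O(\log N)$. So these lines contribute $O(N^{-2\gamma}\log N)$, and
\begin{equation}\label{eq:Wiener}
\int\beta_j|\hat a_0|\,d\zeta_0\lesssim N^{-\eps}.
\end{equation}
Put $Y_0=S(t-t_0)(\bar gf_\nu)$, $n_0=\lceil3/\eps\rceil$ and $Y=Y^\nu=\sum_{n=0}^{n_0}Y_n$, where
\[
Y_n=\frac1{n!}\int e^{iz\cdot(\zeta+\zeta_1+\dots+\zeta_n)}\hat Y_0(t,\zeta)\prod_{l=1}^n\beta(\zeta,\zeta_l)\hat a(t,\zeta_l)\,d\zeta_1\cdots d\zeta_n\,d\zeta.
\]
We set $W=\sum_\nu g_\nu Y^\nu$.

By \eqref{eq:Wiener}, $Y_n$ is a superposition of mass $O(N^{-n\eps})$ of shifted free waves $e^{i(t\tau^j+z\cdot\zeta^j)}S(t)f^\circ$ with $|\widehat{f^\circ}|\le|\widehat{\bar gf_\nu}|$. The measure is $\prod_l\beta_j|\hat a_0|d\zeta_l$, which depends on $j$ but not on $\nu$. The shifts $(\tau^j,\zeta^j)=\sum_l(\omega(\zeta_l),\zeta_l)$ satisfy the conditions of Definition \ref{def:wave}, by \eqref{eq:dtheta}, \eqref{eq:OmegaHL} and \eqref{eq:additive} below. Normalize these measures and take their product over $j$. This exhibits $W$ as a superposition of waves of mass $O(1)$. It takes values in $L^2_N$, since $q$ vanishes near $|\xi|=N/32$ and $|\xi|=32N$.

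The frequencies of $gY$ and $A_N(gY)$ are within $O(1)$ of $\nu$ in $(\xi,\theta)$. By almost orthogonality it suffices to prove \eqref{eq:param} for a single block with $\|f_\nu\|_{L^2}=1$. The bound for $W(t_0)-f$ follows from \eqref{eq:g} and \eqref{eq:Wiener}.

\smallskip
\emph{Step 3: The errors.} Suppose that one factor $\beta(\zeta,\zeta_l)$ in $Y_n$ is replaced by a bounded function of all the variables. Apply Lemma \ref{lem:free} in $(\zeta,\zeta_l)$ and Minkowski's inequality in the other variables. The result has $L^2$-norm
\begin{equation}\label{eq:E}
\lesssim N^{-\frac\alpha4-(n-1)\eps}.
\end{equation}

The Taylor remainder of $\omega$ is
\[
\omega(\zeta+\zeta_0)-\omega(\zeta)-\nabla\omega(\zeta)\cdot\zeta_0=O(N^{\alpha-1}\xi_0^2)-\frac{(\eta_0-\theta\xi_0)^2}{\xi+\xi_0}.
\]
Use this for $\zeta_0=\zeta_l$ and for $\zeta_0=\sum\zeta_l$. With \eqref{eq:OmegaHL} we find
\begin{equation}\label{eq:additive}
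\omega\Big(\zeta+\sum_l\zeta_l\Big)-\omega(\zeta)-\sum_l\omega(\zeta_l)=\sum_l\Omega(\zeta,\zeta_l)+O\Big(\frac1N\sum_l|\Omega(\zeta,\zeta_l)|\Big).
\end{equation}
The operator $\cL$ multiplies the integrand of $Y_n$ by $-i$ times the left-hand side. We have $-i\Omega\beta=p^\sharp=O(N)$. By the Lipschitz bound, $p^\sharp(\zeta+\zeta_1+\dots+\zeta_{n-1},\zeta_n)=p^\sharp(\zeta,\zeta_n)+O(1)$. By symmetry in the $\zeta_l$, the difference $\cL Y_n-A^\sharp Y_{n-1}$ is therefore bounded by \eqref{eq:E}. Also $\|A^\sharp Y_{n_0}\|_{L^2}\lesssim N^{1-n_0\eps}$. Hence
\[
\|(\cL-A^\sharp)Y\|_{L^2}\lesssim N^{-\frac\alpha4}.
\]

At fixed $\eta$ we have $|\partial_\xi p_N|\lesssim H_j^{1/2}$. So \eqref{eq:g}, \eqref{eq:kappa} and \eqref{eq:E} give $\|[A_N,g]Y\|_{L^2}\lesssim N^{-\alpha/4}$. Since $\|A_NY\|_{L^2}\lesssim N^{1-\alpha/4}$ by \eqref{eq:E}, the last bound in \eqref{eq:param} follows.

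In $A^\flat Y$ the angular cutoff equals $1$. Replacing $\hat a(t)$ by $\hat a_0$ and $q(\xi+\xi_0/2)$ by $q(\xi)$ gives
\[
A^\flat Y=ib\,q(\partial_x/i)Y+O_{L^2}(N\kappa^2+\kappa).
\]
Next, $\omega(\xi+\xi_0,\eta)-\omega(\xi,\eta)=\xi_0(c(\zeta)+O(\kappa_jH_j/N))$ for $|\xi_0|\le\kappa_j$. So \eqref{eq:g} gives
\[
-i[\omega(\nabla/i),g]Y=i\sigma bg\,c(\nabla/i)Y+O_{L^2}(\kappa_j^2H_j/N+N^{-8}).
\]
All these errors are $O(N^{-\eps})$. Collecting terms,
\[
(\cL-A_N)(gY)=igb\,\big(\sigma c(\nabla/i)-q(\partial_x/i)\big)Y+O_{L^2}(N^{-\eps}).
\]
On the frequency support of $Y$ we have $|\sigma c-q|\lesssim\rho N$. As $\partial_\xi\omega\gtrsim N^\alpha$, Plancherel's theorem in $(t,y)$ gives $\|S(t)f^\circ\|_{L^\infty_xL^2_{t,y}}\lesssim N^{-\alpha/2}\|f^\circ\|_{L^2}$. Since $b\in L^2(\R)$, the main term is $O(\rho N^{1-\alpha/2})=O(N^{-\eps})$.
\end{proof}

\subsection{Adapted function spaces}
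For $N\ge N_0$ and functions with values in $L^2_N$ let
\[
\|w\|_{F_N}=\|U_N(0,t)w\|_{H_t^{\frac12+\eps}L^2},\qquad\|E\|_{\cN_N}=\|U_N(0,t)E\|_{H_t^{-\frac12+\eps}L^2}.
\]
Elements of $F_N$ are required to vanish for $|t|>3$.

We collect the properties we need in an auxiliary norm. For $N\in2^\Z$ and $u$ with frequencies $|\xi|\sim N$, let $\|u\|_{W_N}$ be the infimum of all $B$ such that
\begin{enumerate}
\item[(i)] $\|u\|_X\le BM_N^{1/2}$, and $\|Q_{\ge L}u\|_{L^2}\le B(L^{-1/2}+\min(1,M_N/L))$ for all $L\ge1$;
\item[(ii)] $u$ and all $Q_{<L}u$ with $L\ge M_N$ are superpositions of mass $B$ of functions $e(t)V$, where $V$ is a wave at a frequency $\sim N$ and $|e|\le1$ is supported in an interval of length $8$.
\end{enumerate}
This norm is invariant under translations in $x$, so Littlewood--Paley projections are bounded on it. The operator $Q_{<L}$ is an average of the $\mathcal S_r$. Hence $\|u\|_{W_N}\lesssim\|u\|_X$ if $u$ vanishes for $|t|>3$.

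For $N_1\gtrsim\max(1,N_2)$, Proposition \ref{prop:bil} gives
\begin{equation}\label{eq:bilW}
\|u_1u_2\|_{L^2}\lesssim N_1^{-\frac\alpha4+\eps}\big(N_2^{\frac12}+N_2^{\frac14}+N_1^{-\frac\alpha4}\big)\|u_1\|_{W_{N_1}}\|u_2\|_{W_{N_2}}.
\end{equation}
On the left, $u_i$ may be replaced by $Q_{<L}u_i$ if $L\ge M_{N_i}$. On the right, $\|u_2\|_{W_{N_2}}$ may be replaced by $\|u_2\|_X$, with no condition on the time support of $u_2$.

\begin{lemma}\label{lem:embed}
If $N'\sim N\ge N_0$, then $\|w\|_{W_{N'}}+M_N^{-1}\|A_Nw\|_{L^2}\lesssim\|w\|_{F_N}$.
\end{lemma}

\begin{proof}
Write $w=\tilde\chi(t)U_N(t,0)f(t)$, where $\tilde\chi\in C_c^\infty(-4,4)$ equals $1$ on $[-3,3]$, and normalize $\|f\|_{H^{1/2+\eps}L^2}=1$. The temporal Fourier transform of $f$ is in $L^1L^2$. So Proposition \ref{prop:gauge} gives (ii) for $w$ itself, and the bound for $A_Nw$.

The time frequencies of $f$ above $L$ contribute $O(L^{-1/2-\eps})$ to $w$ in $L^2$. The remaining part $w_1$ of $w$ satisfies $\|\cL w_1\|_{L^2}\lesssim L^{1/2-\eps}+M_N$. Hence $\|Q_{\ge L}w\|_{L^2}\lesssim L^{-1/2-\eps}+\min(1,M_N/L)$, which implies (i).

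Finally, $Q_{<L}w=\int L\phi(Lr)\mathcal S_rw\,dr$ with a Schwartz function $\phi$. For $|r|\le r_0=N^{\alpha-2-3\eps}$ we use Lemma \ref{lem:shift}. If $L\gtrsim M_N$, then $Lr_0\gtrsim N^{\gamma-3\eps}$, so the kernel has mass $O(N^{-1})$ on $|r|>r_0$. There we use that $\mathcal S_rw$ is supported in a time interval of length $6$ and has $X$-norm $O(M_N^{1/2})$.
\end{proof}

We estimate $\cN_N$-norms by duality. If $R\ge1$ and $E$ vanishes for $|t|>2$, then
\begin{equation}\label{eq:dual}
\|E\|_{\cN_N}\lesssim R^{18\eps}\sup_{\|\varphi\|_{F_N}\le1}\Big|\int E\varphi\,dz\,dt\Big|+R^{-3}\|E\|_{L^2}.
\end{equation}
This follows by splitting a test function in $H_t^{1/2-\eps}L^2$ at time frequency $R^9$.

\section{Trilinear and nonlinear estimates}\label{sec:nl}

Let $u_1,u_3$ have frequencies $\sim N\gtrsim1$, and let $u_2$ have frequencies $\sim K\lesssim N$. Let $L$ be a small multiple of $N^\alpha K$. If $L\ge1$, the resonance relation gives $\int\prod_iQ_{<L}u_i=0$, and therefore
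\begin{equation}\label{eq:tri}
\begin{split}
\Big|\int u_1u_2u_3\Big|&\le\|Q_{\ge L}u_2\|_{L^2}\|u_1u_3\|_{L^2}+\|Q_{\ge L}u_1\|_{L^2}\|u_3\,Q_{<L}u_2\|_{L^2}\\
&\quad+\|Q_{\ge L}u_3\|_{L^2}\|Q_{<L}u_1\,Q_{<L}u_2\|_{L^2}.
\end{split}
\end{equation}
We use this together with \eqref{eq:bilW} when $L\gg M_N$, that is, when
\[
K\gg K_N:=N^{1-\frac{5\alpha}4}.
\]
For $K\lesssim K_N$ we use the bound $\|u_1\|_{L^2}\|u_2u_3\|_{L^2}$ instead. Note that $M_N/L\lesssim L^{-1/2}$ if $K\gtrsim1$.

\smallskip

Fix $\bar s\ge2$; constants may depend on it. A \emph{weight} is a positive function $m$ on $2^\Z$ with $m(N)=1$ for $N\le1$ and $2^s\le m(2N)/m(N)\le2^{\bar s}$ for $N\ge1$. We put $\|f\|_{H^m}^2=\sum m(N)^2\|P_Nf\|_{L^2}^2$. Let
\[
\vartheta=\tfrac1\alpha\big(\tfrac32-\tfrac\alpha4+\delta\big)\in(\tfrac12,1),\qquad G(R)=R^{\frac12-\frac\alpha4+\eps}m(R)^{-2}.
\]
Since $|s|\le\gamma-\delta$, we have
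\begin{equation}\label{eq:G}
G(N)\le(N/R)^{\alpha(1-\vartheta)}G(R)\quad\text{for }N\ge R\ge1.
\end{equation}
For $u$ vanishing for $|t|>3$ let $[u]_m=\|P_{<N_0}u\|_X+\sup_{N\ge N_0}m(N)\|P_Nu\|_{W_N}$.

\begin{lemma}\label{lem:product}
Let $m$ be a nonincreasing weight and $R\sim\max(1,K,(L/K)^{1/\alpha})$. Then
\[
\|P_KQ_L(uu')\|_{L^2}\lesssim G(R)[u]_m[u']_m.
\]
The product is defined by expanding both factors as $P_{<N_0}+\sum_{N\ge N_0}P_N$, and the resulting series converges absolutely.
\end{lemma}

\begin{proof}
Normalize both norms. The terms with both frequencies $\lesssim R$ sum to $O(G(R))$, by \eqref{eq:bilW} and Lemma \ref{lem:free}.

In the other terms both frequencies are $\sim N\gg R$, and $L_1:=N^\alpha K\gg L$. Test against a unit vector $u_2\in L^2$ with frequency $K$ and modulation $L$. Then $\|u_2\|_X\lesssim L^{1/2}\lesssim(R/N)^{\alpha/2}L_1^{1/2}$, and the first term in \eqref{eq:tri} is absent. We get the bound
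\[
(R/N)^{\frac\alpha2}\big(1+\min(L_1^{\frac12},M_NL_1^{-\frac12})\big)\langle K\rangle^{\frac12}N^{-\frac\alpha4+\eps}m(N)^{-2}\lesssim(R/N)^{\frac\alpha2}G(N),
\]
since the minimum is $O(1)$ for $K\ge1$ and is always at most $M_N^{1/2}\le N^{1/2}$. This is summable by \eqref{eq:G}, because $\vartheta>\frac12$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $N'\sim N\ge N_0$. Let $p=O(N)$ be a symbol with $p=O(1)$ on the set where $|\xi_0|\gg N^{-4}$ and $|\theta(\zeta+\zeta_0)-\theta(\zeta)|\le1$. If $T[p]u$ takes values in $L^2_N$, then
\[
\|\chi(t)T[p]u\|_{\cN_N}\lesssim\|a_0\|_{L^2}\|u\|_{W_{N'}}.
\]
\end{lemma}

\begin{proof}
Let $B$ be the right-hand side, and note that $N^{-\alpha/4}M_N^{1/2}=N^{-\gamma/2}$. By Lemma \ref{lem:free}, $\|\chi T[p]u\|_{L^2}\lesssim N^{1-\gamma/2}B$. The same lemma, with $N_2=1$ and with $N_2\sim N^{-4}$, shows that the part $|\theta(\zeta+\zeta_0)-\theta(\zeta)|\le1$ is $O(N^{-\gamma/2}B)$ in $L^2$.

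On the rest, $|\Omega|\gtrsim N^2$ by \eqref{eq:OmegaHL} and \eqref{eq:dtheta}. Pair with a unit vector $\varphi\in F_N$. One of $u,\varphi,\chi a$ has modulation $\gtrsim N^2$, and this gains a factor $N^{-1}$. For $u$ or $\varphi$ the gain is in $L^2$, by (i), and for $\chi a$ it is in $X$. In each case we put one of $u,\varphi$ in $L^2$ and apply Lemma \ref{lem:free} to the other two factors. The pairing is $O(N^{-\gamma/2}B)$. Now use \eqref{eq:dual} with $R=N$.
\end{proof}

Our unknown is a tuple $\bw=(w_\lo,(w_N)_{N\ge N_0})$ of real functions vanishing for $|t|>2$. Here $w_N\in F_N$, and $w_\lo$ has frequencies $|\xi|\le N_0$. The tuple represents
\[
v=w_\lo+\sum_{N\ge N_0}\tilde P_Nw_N.
\]
We use the Banach norms
\begin{align*}
\|\bw\|_{\cZ_m}&=\Big(\sum_Nm(N)^2\|w_N\|_{F_N}^2\Big)^{\frac12}+\sup_{K,L}(L/K)^\vartheta\|P_KQ_Lw_\lo\|_{L^2}\\
&\quad+\sup_{N,\,L\ge N^{\alpha+1}}(L/N)^\vartheta\|Q_Lw_N\|_{L^2}.
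\end{align*}
We write $\cZ$ for the space with the smallest weight, $m(N)=N^s$ for $N\ge1$. By Lemma \ref{lem:embed},
\begin{equation}\label{eq:v}
\begin{aligned}
\|P_Kv\|_{W_K}&\lesssim\min(K^\vartheta,K^{\gamma-\delta})\|\bw\|_\cZ,\\
\|Q_{\ge L}P_Kv\|_{L^2}&\lesssim(K/L)^\vartheta\|\bw\|_\cZ\qquad\text{for }L\gtrsim K^{\alpha+1}.
\end{aligned}
\end{equation}
For $L\sim K^{\alpha+1}$ the second bound follows from the first and (i).

\begin{lemma}\label{lem:quad}
If $\bw,\bw'$ represent $v,v'$, then for every weight $m$
\[
\Big(\sum_{N\ge N_0}m(N)^2\|P_N\partial_x(vv')\|_{\cN_N}^2\Big)^{\frac12}\lesssim\|\bw\|_\cZ\|\bw'\|_{\cZ_m}+\|\bw\|_{\cZ_m}\|\bw'\|_\cZ.
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:dual} with $R$ the largest frequency involved. By \eqref{eq:bilW} the term $R^{-3}\|E\|_{L^2}$ is negligible. Let $\|\varphi\|_{F_N}=\|\bw\|_\cZ=1$.

\smallskip
\emph{High$\times$Low$\to$High and High$\times$High$\to$High.} We claim that for $N'\sim N$
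\begin{equation}\label{eq:HL}
\sum_{K\lesssim N}\Big|\int P_Kv\,P_{N'}v'\,\partial_xP_N\varphi\Big|\lesssim N^{2\eps-\delta}\|P_{N'}v'\|_{W_{N'}}.
\end{equation}
Normalize the last norm. There are $O(\log N)$ values $K\gg K_N$. For each of them, the first term in \eqref{eq:tri} contributes $N\cdot N^{-\alpha\vartheta}N^{\frac12-\frac\alpha4+\eps}=N^{\eps-\delta}$, by \eqref{eq:v}. If $K\ge1$, the other two terms contribute
\[
N(N^\alpha K)^{-\frac12}N^{-\frac\alpha4+\eps}K^{\frac12}K^{\gamma-\delta}\lesssim N^{\eps-\delta}.
\]
Let $\ell=\frac{2\alpha}{5\alpha-4}$. For $\frac43<\alpha<2$ we have $\ell\le1$ and $\ell\le\frac3{2\alpha}\le\frac14+\vartheta$. Also $M_NK_N^\ell=N^{-\gamma}$. So for $K_N\ll K<1$ the other two terms contribute
\[
N^\eps M_NK^{\frac14+\vartheta}\big((N^\alpha K)^{-\frac12}+K_N/K\big)\lesssim N^{\eps-\gamma}.
\]
Since $K_N\ge N^{-\alpha}$, the terms with $K\lesssim K_N$ sum to $O(N^\eps M_NK_N^{1/4+\vartheta})=O(N^{\eps-\gamma})$. This proves \eqref{eq:HL}.

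\smallskip
\emph{High$\times$High$\to$Low.} Let $N'\sim N''\gg N$. We use \eqref{eq:tri} with $u_2=\partial_xP_N\varphi$, and bound all three high-modulation factors by (i). This gives
\begin{align*}
\Big|\int P_{N''}v\,P_{N'}v'\,\partial_xP_N\varphi\Big|&\lesssim N(N'^\alpha N)^{-\frac12}N'^{\frac12-\frac\alpha4+\eps}N'^{\gamma-\delta}\|P_{N'}v'\|_{W_{N'}}\\
&=(N/N')^{\frac12}N'^{\eps-\delta}\|P_{N'}v'\|_{W_{N'}}.
\end{align*}
Now $m(N)\le(N'/N)^{|s|}m(N')$ with $|s|<\frac12$, and $20\eps<\delta$. The lemma follows by Schur's test and symmetry in $v,v'$.
\end{proof}

\section{Conclusion of local well-posedness}\label{sec:lwp}

\subsection{The fixed point}
Given $f$ with frequencies $|\xi|\ge1$ and $E=(E_\lo,(E_N))$, let $\mathcal D(f,E)$ be the tuple
\begin{align*}
w_\lo&=\chi(t)\Big(S(t)P_{<N_0}f+\int_0^tS(t-t')E_\lo(t')\,dt'\Big),\\
w_N&=\chi(t)\Big(U_N(t,0)P_Nf+\int_0^tU_N(t,t')E_N(t')\,dt'\Big).
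\end{align*}
We claim that
\begin{equation}\label{eq:Duh}
\begin{split}
\|\mathcal D(f,E)\|_{\cZ_m}&\lesssim\|f\|_{H^m}+\Big(\sum_Nm(N)^2\|E_N\|_{\cN_N}^2\Big)^{\frac12}\\
&\quad+\sup_{K,L}\frac{\|P_KQ_LE_\lo\|_{L^2}}{K^\vartheta L^{1-\vartheta}}+\sup_{N,\,L\ge N^{\alpha+1}}\frac{\|Q_L(\chi E_N)\|_{L^2}}{N^\vartheta L^{1-\vartheta}}.
\end{split}
\end{equation}
The map $E\mapsto\chi\int_0^tE$ gains one derivative on $H_t^{r}$ for $-\frac12<r<0$. By real interpolation it does so on $B^{\vartheta-1}_{2,\infty}$. This controls the first two parts of the norm. For the third we use $\|Q_Lw_N\|_{L^2}\lesssim L^{-1}\|Q_L\cL w_N\|_{L^2}$. The difference $\cL w_N-\chi E_N$ consists of $A_Nw_N$ and a term with $\chi'$. By Lemma \ref{lem:embed}, its $L^2$-norm is $O(M_NN^{\gamma-\delta})$ times the right-hand side of \eqref{eq:Duh}. This suffices, because
\begin{equation}\label{eq:room}
N^\vartheta L^{1-\vartheta}\ge N^{\frac{5\alpha}4-\frac12-\delta}\ge N^{1-\frac\gamma2}N^{\gamma-\delta}\ge M_NN^{\gamma-\delta}\quad\text{for }L\ge N^{\alpha+1}.
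\end{equation}
As a special case of \eqref{eq:Duh},
\begin{equation}\label{eq:DuhL2}
\|\mathcal D(f,E)\|_\cZ\lesssim\|f\|_{H^{s,0}}+\|\partial_x^{-1}E_\lo\|_{L^2}+\Big(\sum_N\|E_N\|_{L^2}^2\Big)^{\frac12}.
\end{equation}

Let $\|u_0\|_{H^{s,0}}\le\epsilon_0$ with $\epsilon_0$ small. Let $a_0$ be the part of $u_0$ with $|\xi|\le1$, and use the spaces associated with $a=S(t)a_0$. If $\bw$ represents $v$, put $u=\chi a+v$ and $\Phi(\bw)=\mathcal D(u_0-a_0,E)$, where
\begin{align*}
E_\lo&=\tfrac12P_{<N_0}\partial_x(u^2),\\
E_N&=\tfrac12P_N\partial_x(u^2)-\chi A_NP_Nv=\tfrac12P_N\partial_x(v^2)+\chi\big(P_N\partial_x(av)-A_NP_Nv\big).
\end{align*}
Write $\Phi(\bw)=\Phi(0)+\Phi_1\bw+\Phi_2(\bw,\bw)$ with $\Phi_1$ linear and $\Phi_2$ bilinear. Then
\begin{equation}\label{eq:Phi}
\begin{gathered}
\|\Phi(0)\|_{\cZ_m}\lesssim\|u_0\|_{H^m},\qquad\|\Phi_1\bw\|_{\cZ_m}\lesssim\epsilon_0\|\bw\|_{\cZ_m},\\
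\|\Phi_2(\bw,\bw')\|_{\cZ_m}\lesssim\|\bw\|_\cZ\|\bw'\|_{\cZ_m}+\|\bw\|_{\cZ_m}\|\bw'\|_\cZ.
\end{gathered}
\end{equation}
Indeed, the symbol of $v\mapsto P_N\partial_x(av)-A_NP_Nv$ satisfies the hypothesis of Lemma \ref{lem:comm}, by the mean value theorem. So the $\cN_N$-norms in \eqref{eq:Duh} are bounded by Lemmas \ref{lem:comm} and \ref{lem:quad}. In the two suprema, the terms with $u^2$ and $\chi u\cdot u$ are bounded by Lemma \ref{lem:product} for the weight $N^s$, since there $G(R)\lesssim(L/K)^{1-\vartheta}$ by \eqref{eq:G}. Finally, Lemma \ref{lem:free} gives
\[
\|\chi^2A_NP_Nv\|_{L^2}\lesssim\epsilon_0N^{1-\frac\gamma2}N^{\gamma-\delta}\|\bw\|_\cZ,
\]
which is acceptable by \eqref{eq:room}.

Fix a small $\epsilon_1$ and then $\epsilon_0\ll\epsilon_1$. Then $\Phi$ is a contraction on the ball of radius $\epsilon_1$ in $\cZ$. Applying \eqref{eq:Phi} to the Picard iterates, we see that the fixed point satisfies, for every weight,
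\begin{equation}\label{eq:persist}
\|\bw\|_{\cZ_m}+\|u\|_{C([-1,1];H^m)}\lesssim\|u_0\|_{H^m}.
\end{equation}

\subsection{Existence of solutions}
We show that on $[-1,1]$ the functions $e_N=w_N-P_Nv$ and $e_\lo=w_\lo-P_{<N_0}v$ vanish. They vanish at $t=0$. With $\mathcal R=\sum\tilde P_NA_Ne_N$, the fixed point equation gives $\cL v=\frac12\partial_x(u^2)+\mathcal R$, and then
\[
(\cL-A_N)e_N=-P_N\mathcal R,\qquad\cL e_\lo=-P_{<N_0}\mathcal R.
\]
Since $e_\lo+\sum\tilde P_Ne_N=0$, we can write
\[
\mathcal R=\sum_N\big(\tilde P_NA_Ne_N-\partial_x(a\tilde P_Ne_N)\big)-\partial_x(ae_\lo).
\]
Let $B<\infty$ be the infimum of $\|e_\lo\|_X+\sup_NN^s\|e_N\|_{W_N}$ over all extensions from $[-1,1]$ with the same frequency localization. Lemmas \ref{lem:free} and \ref{lem:comm} bound the corresponding extensions of $P_{<N_0}\mathcal R$ in $L^2$, and of $N^sP_N\mathcal R$ in $\cN_N$, by $O(\epsilon_0B)$. Duhamel's formula and Lemma \ref{lem:embed} give $B\lesssim\epsilon_0B$. Thus $B=0$, and $u$ solves the equation on $[-1,1]$.

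If $u_0\in H^{2,0}$, then \eqref{eq:persist}, \eqref{eq:bilW} and Lemma \ref{lem:free} bound $u$, $v$ and their $x$-derivatives in $L^4$. So $u$ is a regular solution.

\subsection{Uniqueness}
The restriction of $\Phi(\bw)$ to $[-T,T]$ depends only on that of $\bw$. Hence $\Phi$ is also a contraction in the restriction norm.

Let $u'$ be a regular solution with the same data. The tuple $(P_{<N_0}(u'-a),(P_Nu'))$ satisfies the fixed point equation on $[-T,T]$. It agrees there with $\mathcal D(u_0-a_0,1_{[-T,T]}E')$, where $E'$ is formed from $u'$. By \eqref{eq:DuhL2} and \eqref{eq:Abound}, this extension has $\cZ$-norm $O(\epsilon_0)+o(1)$ as $T\to0$. So $u'=u$ near $t=0$. After translation in time and the rescaling below, this argument applies at every time. Regular solutions are therefore unique.

\subsection{Continuous dependence}
Let $s'\ge s$ and $\bar s=s'+3$. Suppose that $u_0^n\to u_0$ in $H^{s',0}$, with all $H^{s,0}$-norms at most $\epsilon_0$.

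For $R\ge4$ the data $u_0^n$ and $P_{<R}u_0^n$ have the same coefficient $a^n$. By \eqref{eq:Phi}, their solutions differ by $O(\|(1-P_{<R})u_0^n\|_{H^{s',0}})$ in $C([-1,1];H^{s',0})$. This tends to zero as $R\to\infty$, uniformly in $n$. We may therefore assume that the data, and hence the solutions, are bounded in $H^{\bar s,0}$. By interpolation it then suffices to prove convergence in $H^{s,0}$.

Let $d_n=\|u_0^n-u_0\|_{H^{s,0}}$. A superscript $n$ marks objects built from $u_0^n$. By \eqref{eq:Abound}, the time derivative of the unitary operator $U_N(0,t)U_N^n(t,0)$ is $O(N^{3/2}d_n)$. Interpolating between $L^2_t$ and $H^1_t$ gives
\[
\|w\|_{F_N}\le(1+CN^{3/2}d_n)\|w\|_{F_N^n}.
\]
So $\|\bw^n\|_\cZ\le C\epsilon_0+O(d_n)<\epsilon_1$ for large $n$. On $[-1,1]$ we have $w_N^n=P_Nv^n$. There, $\bw^n-\Phi(\bw^n)$ equals $\mathcal D(f,E)$, where $\|f\|_{H^{s,0}}\le d_n$ and $E$ consists of the projections of
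\[
\tfrac12\partial_x\big((a^n-a)(a^n+a+2v^n)\big).
\]
By \eqref{eq:DuhL2} and the $L^4$-bounds, its restriction norm is $O(d_n)$. By the contraction property the same holds for $\bw^n-\bw$. This proves the convergence.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $s'>s_c$ be the regularity in the theorem. Take $s=s'$ if $s'<0$, and any $s\in(-\gamma,0)$ otherwise. For $\mu\ge1$ the scaling \eqref{eq:scaling} maps $\R\times\T$ to $\R\times\lambda\T$ with $\lambda=\mu^{1+\alpha/2}$, and
\[
\|u_0^\mu\|_{H^{s,0}}\le\mu^{-\gamma-s}\|u_0\|_{H^{s,0}}.
\]
The results of this section apply once the right-hand side is at most $\epsilon_0$. This proves the theorem, with $T\sim(1+\|u_0\|_{H^{s,0}})^{-(\alpha+1)/(s+\gamma)}$.
\end{proof}

\section{Energy estimates and global well-posedness}\label{sec:gwp}

Let $\mathfrak m_0$ be smooth, even and positive, equal to $1$ for $|\xi|\le1$ and to $|\xi|^s$ for $|\xi|\ge2$. For large dyadic $N_*$ let $I$ be the multiplier with symbol $\mathfrak m(\xi)=\mathfrak m_0(\xi/N_*)$. With the weight $m(N)=\min(1,(N/N_*)^s)$ we have $\|If\|_{L^2}\sim\|f\|_{H^m}\gtrsim\|f\|_{H^{s,0}}$. Fix $0\le\phi\in C_c^\infty(-1,1)$ with $\int\phi^3=1$.

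\begin{proposition}\label{prop:almost}
If $u$ is a regular solution on $\R\times\lambda\T$ and $B=\|Iu(0)\|_{L^2}\ll\epsilon_0$, then
\[
\Big|\int\phi(t)^3\frac d{dt}\|Iu(t)\|_{L^2}^2\,dt\Big|\lesssim N_*^{-2\gamma+3\eps}B^3.
\]
\end{proposition}

\begin{proof}
After symmetrization, the integral is a trilinear form in $\phi u$. Its symbol is a constant multiple of $\sum_i\xi_i\mathfrak m(\xi_i)^2$ on $\sum_i\xi_i=0$. Localize to $|\xi_i|\sim N_i$ with $N_1\sim N_3\sim N\gtrsim N_2=K$. The symbol vanishes unless $N\gtrsim N_*$. By the mean value theorem, its derivatives of order $(n_1,n_2)$ in $(\xi_1,\xi_2)$ are $O(Km(K)^2N^{-n_1}K^{-n_2})$. So the localized form is a superposition of mass $O(Km(K)^2)$ of integrals $\int u_1u_2u_3$, where $u_i$ is an $x$-translate of $P_{N_i}(\phi u)$.

By \eqref{eq:persist} and Lemma \ref{lem:embed}, $\|u_i\|_{W_{N_i}}\lesssim B/m(N_i)$. The terms with $K\lesssim K_N$ therefore sum to at most
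\[
CK_NN^{-\frac\alpha4+\eps}m(N)^{-2}B^3\lesssim N^{-2\gamma}m(N)^{-2}B^3.
\]

For $K\gg K_N$ we use \eqref{eq:tri} with $L\sim N^\alpha K$, and bound the high modulations through the equation
\[
\cL(\phi u)=\phi'u+\tfrac12\partial_x(\phi u\cdot u).
\]
At modulation $L'\ge L$, Lemma \ref{lem:product} applies with $R\lesssim N(L'/L)^{1/\alpha}$. Summing over $L'$ with the help of \eqref{eq:G} gives
\[
\|Q_{\ge L}u_i\|_{L^2}\lesssim L^{-1}\langle N_i\rangle G(N)B.
\]
By \eqref{eq:bilW}, the contribution of $(N,K)$ is thus at most a constant times
\[
\frac{Km(K)^2}{N^\alpha K}\,G(N)^2\Big(\langle K\rangle+(N\langle K\rangle)^{\frac12}\frac{m(N)}{m(K)}\Big)B^3.
\]
Since $\langle K\rangle m(K)^2\lesssim Nm(N)^2$, this is
\[
\lesssim N^{1-\alpha}m(N)^2G(N)^2B^3=N^{-2\gamma+2\eps}m(N)^{-2}B^3.
\]
There are $O(\log N)$ such $K$. As $2|s|+3\eps<2\gamma$, the sum over $N\gtrsim N_*$ gives the claim.
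\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $s'>s_*$ be the regularity in the theorem, and choose $s\in(s_*,0)$ with $s\le s'$. The time in the proof of Theorem \ref{thm:local} depends on the data only through the $H^{s,0}$-norm. So it suffices to bound the $H^{s,0}$-norm of regular solutions on $[-T,T]$ in terms of $T$ and of $r\ge\|u_0\|_{H^{s,0}}$.

First consider a regular solution $u$ on $\R\times\lambda\T$. By \eqref{eq:persist} there is $C_1\ge1$ with the following property. If $\|Iu(t)\|_{L^2}$ is small enough, then $u$ exists on $[t-1,t+1]$, and throughout this interval $\|Iu\|_{L^2}$ is within a factor $C_1$ of its value at $t$. Let
\[
\mathcal I(t)=\int\phi(t'-t)^3\|Iu(t')\|_{L^2}^2\,dt'.
\]
Suppose that $\|Iu(0)\|_{L^2}\le B_0$, where $B_0$ is a small constant. Then $\mathcal I(0)\le C_1^2B_0^2$. As long as $\|Iu(t)\|_{L^2}\le4C_1^2B_0$, we have $\|Iu(t)\|_{L^2}^2\le C_1^2\mathcal I(t)$, and Proposition \ref{prop:almost} gives $|\mathcal I'(t)|\lesssim N_*^{-2\gamma+3\eps}$. By continuity, $u$ exists and satisfies
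\begin{equation}\label{eq:long}
\|Iu(t)\|_{L^2}\le2C_1^2B_0\quad\text{for }|t|\ll N_*^{2\gamma-3\eps}.
\end{equation}

We apply this to $u^\mu$. We have $\|Iu_0^\mu\|_{L^2}\lesssim\mu^{-\gamma}(\mu N_*)^{|s|}r$. So the smallness condition holds with $N_*\sim_r\mu^{(\gamma-|s|)/|s|}$. For large $\mu$, the interval in \eqref{eq:long} contains $|t|\le\mu^{\alpha+1}T$, provided that
\[
(2\gamma-3\eps)(\gamma-|s|)>(\alpha+1)|s|.
\]
This holds for small $\eps$, because
\[
|s|<\frac{2\gamma^2}{\alpha+1+2\gamma}=\frac{(3\alpha-4)^2}{4(5\alpha-2)}.
\]
Scaling back gives $\sup_{|t|\le T}\|u(t)\|_{H^{s,0}}\lesssim\mu^\gamma$, where $\mu$ depends only on $T$ and $r$.
\end{proof}

\end{document}
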